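# Collision Resistance in Degree Two

Claude

*Autonomous unpublished manuscript*

## Abstract

We study collision-resistant hash functions whose output bits are quadratic polynomials over $\mathbb F_2$. Their existence was left open by Applebaum, Haramaty, Ishai, Kushilevitz and Vaikuntanathan (2017). We answer the question in the negative for all functions that shrink their input by more than a logarithmic factor. Specifically, we give a randomized polynomial-time algorithm that finds a collision in every quadratic map from $n$ bits to at most $n/(6\log n)$ bits. In particular, polynomial shrinkage is impossible in degree two. The analysis rests on a new bound on the number of chains of iterated radicals in a space of alternating forms. For shrinkage factors below $3/2$ we give a quadratic family that is collision resistant under a new assumption on random linear codes, and we prove that it withstands linearization attacks. We also show that collision resistance is possible in degree two if and only if it is possible with output locality three.

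## 1 Introduction

A hash function maps long strings to shorter ones. It is collision resistant if no efficient algorithm can find two strings with the same image. A basic question is how simple such a function can be, and a natural measure of simplicity is the degree of the output bits as polynomials over $\mathbb F_2$.

Degree one is ruled out by Gaussian elimination. Degree three suffices, assuming that short codewords are hard to find in suitable linear codes (Applebaum *et al.* 2017). The same work leaves degree two open. At first sight this case seems easy to dismiss, since the derivative of a quadratic map is affine.

**Example 1** *Let $G:\mathbb F_2^n\to\mathbb F_2^m$ be a random quadratic map with $m\le n/2$, and fix $d\ne0$. The condition $G(x+d)=G(x)$ is a system of $m$ linear equations in $x$. With probability at least $1-2^{m-n+1}$ the equations are independent, and solving them gives a collision.*

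The designer of a hash function, however, need not choose a random map. The system can be made inconsistent for almost every $d$.

**Example 2** *Let the $i$-th output be $a_i\cdot b_i+c_i$, where $a_i,b_i\in\mathbb F_2^k$, $c_i\in\mathbb F_2$, and different outputs use different variables. If $d$ flips some $c_i$ and leaves $a_i,b_i$ unchanged, then no collision has difference $d$. A random $d$ avoids this with probability $(1-2^{-2k-1})^m$. For $k=\lfloor\frac14\log m\rfloor$ this is at most $e^{-\sqrt m/2}$, although the map shrinks its input by a logarithmic factor.*

In this example the obstruction is visible, and collisions can be found by inspection. In general it may lie in any of the $2^m$ linear combinations of the outputs, and it may change with $d$.

The usual remedy is to pass to a subspace on which an offending combination becomes linear, and to repeat. One step can cost about $m$ dimensions, and there can be $m$ steps. This argument therefore needs $n$ to be of order $m^2$. We show that the steps are very unlikely to all be expensive: their total cost is $O(m\log n)$.

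Our results are the following.

- We find collisions, in randomized polynomial time, in every quadratic map with $m\le n/(6\log n)$. Thus for no constant $\delta>0$ is there a quadratic collision-resistant hash from $n$ bits to $n^{1-\delta}$ bits.

- We prove that an $m$-dimensional space of alternating forms on $\mathbb F_2^n$ has only $n^{O(m)}$ chains of iterated radicals. The direct count gives $2^{O(m^2)}$.

- We construct a quadratic family with any shrinkage factor below $3/2$, identify the coding problem that governs its security, and prove an exponential lower bound against linearization attacks.

- We show that degree two and output locality three are equivalent for collision resistance, and we extend the attack to multicollisions.

These results settle the question only for large shrinkage. The security of our construction rests on a new assumption, and the factors between $3/2$ and $6\log n$ remain open.

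## 2 Model

Vector spaces are over $\mathbb F_2$ and logarithms are to base two. We assume throughout that $1\le m<n$. A *collision* of $G:\mathbb F_2^n\to\mathbb F_2^m$ is a pair $x\ne x'$ with $G(x)=G(x')$. The *shrinkage factor* of $G$ is $n/m$.

The map $G$ is *quadratic* if each output is a polynomial of degree at most two. Its coefficients can then be recovered from $O(n^2)$ evaluations, so its representation does not matter. The map has *locality* $\ell$ if each output depends on at most $\ell$ specified input bits.

**Definition 1** *A* hash family *is a probabilistic polynomial-time algorithm that, on input $1^\kappa$, outputs a circuit for a map $G:\mathbb F_2^n\to\mathbb F_2^m$ with $m<n$. It is* collision resistant *if every probabilistic polynomial-time adversary, given $1^\kappa$ and the circuit, finds a collision with probability negligible in $\kappa$. The family is quadratic, or has locality $\ell$, if all its maps do.*

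The degree is measured in the input only. The coefficients may be generated in any efficient way.

The choice of field matters. In odd characteristic $G(d)-G(-d)$ is linear in $d$, and any nonzero vector in its kernel gives a collision. In characteristic two the points $d$ and $-d$ coincide, and this argument gives nothing.

### 2.1 Differences and Radicals

Let $G$ be quadratic. Adding a constant does not change the collisions, so assume $G(0)=0$. The map
$$B(x,d)=G(x+d)+G(x)+G(d)$$
is bilinear and alternating. For $d\neq 0$, the pair $x,x+d$ is a collision exactly when
$$B(x,d)=G(d).\tag{1}$$

For $\lambda\in\mathbb F_2^m$ write $B_\lambda=\lambda\cdot B$. For a subspace $U\subseteq\mathbb F_2^n$ define
$$\begin{aligned}
\operatorname{rad}_U(\lambda)&=\{u\in U: B_\lambda(u,v)=0\text{ for all }v\in U\},\\
Z(U)&=\{\lambda: B_\lambda\text{ vanishes on }U\times U\},\\
D(U)&=\{d\in U:\lambda\cdot G(d)=0\text{ for all }\lambda\in Z(U)\}.
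\end{aligned}$$

The space $Z(U)$ consists of the combinations of outputs that are linear on $U$. Hence $D(U)$ is a subspace of $U$ of codimension at most $\dim Z(U)$.

If $U'\subseteq U$ then $Z(U')\supseteq Z(U)$. Moreover, $D(U')$ is cut out of $D(U)\cap U'$ by at most $\dim Z(U')-\dim Z(U)$ linear equations. Therefore
$$|D(U)\cap U'|\le 2^{\dim Z(U')-\dim Z(U)}\,|D(U')|.\tag{2}$$

**Definition 2** *A* radical flag *is a chain of subspaces $\mathbb F_2^n=U_0\supsetneq U_1\supsetneq\dots\supsetneq U_T$, with $T\ge0$, such that for each $t\ge1$ there is a $\lambda_t$ with $U_t=\operatorname{rad}_{U_{t-1}}(\lambda_t)$. Its* type *is the sequence $(k_1,\dots,k_T)$, where $k_t=n-\dim U_t$.*

A flag consists of the subspaces only, and different sequences of $\lambda_t$'s may give the same flag. Since $\lambda_t\in Z(U_t)\setminus Z(U_{t-1})$, we have $T\le m$. Since alternating forms have even rank, all the $k_t$ are even.

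## 3 Finding collisions

The following procedure, which we call Radical Descent, maintains a subspace $U$. Initially $U=\mathbb F_2^n$.

- Step One - Compute $D(U)$ and draw $d$ uniformly from it. If $d=0$, stop and report failure.

- Step Two - Try to solve (1) for $x\in U$. If there is a solution, output $x,x+d$.

- Step Three - Otherwise $G(d)$ lies outside the subspace $B(U,d)$. Find $\lambda$ with $B_\lambda(x,d)=0$ for all $x\in U$ and $\lambda\cdot G(d)=1$. Replace $U$ by $\operatorname{rad}_U(\lambda)$ and return to Step One.

Each step is linear algebra. In Step Three we have $\lambda\notin Z(U)$, because $d\in D(U)$ and $\lambda\cdot G(d)=1$. So the new subspace is strictly smaller, the successive subspaces form a radical flag, and there are at most $m+1$ rounds.

Note also that the new subspace contains the random vector $d$. Any particular flag that descends far is therefore unlikely to be followed. To make use of this we need to know that there are few flags.

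**Theorem 1** *Every alternating bilinear map $B:\mathbb F_2^n\times\mathbb F_2^n\to\mathbb F_2^m$, with $1\le m<n$, has at most $n^{5m}$ radical flags.*

**Proof:** A type is a sequence of at most $m$ positive even numbers, each at most $n$. Padding with zeros shows that there are at most $(n/2+1)^m\le n^m$ types.

Fix a type $(k_1,\dots,k_T)$ with $T\ge1$, and put $k_0=0$. We attach to each flag of this type a polynomial of degree less than $n^4$ in $m$ variables, and show that these polynomials are linearly independent. This bounds the number of flags of the type by $n^{4m}$, which suffices.

*The polynomials.* Let $y=(y_1,\dots,y_m)$ be indeterminates. For a subspace $F\subseteq\mathbb F_2^n$ with basis $f_1,\dots,f_k$, let
$$\Delta_F(y)=\det\big(y\cdot B(f_i,f_j)\big)_{i,j\le k}\in\mathbb F_2[y].$$
This is a formal polynomial of degree at most $k$. It does not depend on the basis, since every invertible matrix over $\mathbb F_2$ has determinant one.

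For each subspace $U$ of codimension $k$ we fix a list $\mathcal F(U)$ of $1+k(n-k)$ complements of $U$, as follows. Choose a complement $E$ with basis $e_1,\dots,e_k$, and a basis $u_1,\dots,u_{n-k}$ of $U$. The list consists of $E$ and the spaces $E_{ij}$ obtained from $E$ by replacing the basis vector $e_i$ with $e_i+u_j$. It has the following property.

$(*)$ *Every subspace $U'\ne U$ of codimension $k$ intersects some member of $\mathcal F(U)$ nontrivially.*

Indeed, if $U'\cap E=0$ then $U'=\{u+\varphi(u):u\in U\}$ for a nonzero linear map $\varphi:U\to E$. Choose $i,j$ such that $e_i$ occurs in $\varphi(u_j)$. Then $u_j+\varphi(u_j)$ is a nonzero vector of $U'\cap E_{ij}$.

For a flag $\Phi=(U_0,\dots,U_T)$ define
$$P_\Phi(y)=\prod_{t=1}^T\ \prod_{F\in\mathcal F(U_t)}\Delta_F(y).$$
Its degree is at most $m(1+n^2/4)n<n^4$.

*A curve that detects the flag.* Fix $\Phi$, with vectors $\lambda_1,\dots,\lambda_T$ as in Definition 2. Put
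$$w_t=3^{T+1}-3^{T+1-t}\qquad(1\le t\le T+1).$$
These integers are positive and strictly increasing. As $2\cdot3^{T-s}<3^{T+1-s}$, they satisfy
$$2w_{s+1}>w_s+w_{s'}\qquad(1\le s<s'\le T+1).\tag{3}$$
With a new indeterminate $\varepsilon$, let
$$\lambda(\varepsilon)=\sum_{t=1}^T\varepsilon^{2w_t}\lambda_t,\qquad \omega_t=2\sum_{s=1}^t(k_s-k_{s-1})w_s.$$
We claim the following for each $1\le t\le T$.

$(**)$ *If $\dim F=k_t$, then $\Delta_F(\lambda(\varepsilon))$ is divisible by $\varepsilon^{\omega_t}$. The coefficient of $\varepsilon^{\omega_t}$ is $1$ if $F\cap U_t=0$, and $0$ otherwise.*

Choose a basis $v_1,\dots,v_n$ of $\mathbb F_2^n$ such that each $U_s$ is spanned by the $v_i$ with $i>k_s$. Give the index $i$ the level $\ell(i)=s$ if $k_{s-1}<i\le k_s$, and the level $T+1$ if $i>k_T$. Thus $v_i\in U_{\ell(i)-1}$.

Let $A(\varepsilon)$ be the symmetric matrix with entries $\lambda(\varepsilon)\cdot B(v_i,v_j)$, and consider an entry with $\ell(i)=s\le s'=\ell(j)$. If $r\le s$ and $r<s'$, then $v_i\in U_{r-1}$ and $v_j\in U_r$, so $B_{\lambda_r}(v_i,v_j)=0$. This leaves three cases.

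- If $s<s'$, the entry is divisible by $\varepsilon^{2w_{s+1}}$. By (3) it is divisible by $\varepsilon^{w_s+w_{s'}+1}$.
- If $s=s'\le T$, the entry is $\varepsilon^{2w_s}B_{\lambda_s}(v_i,v_j)$ plus terms of higher order.
- If $s=s'=T+1$, the entry is zero.

Hence $A_{ij}(\varepsilon)=\varepsilon^{w_{\ell(i)}+w_{\ell(j)}}C_{ij}(\varepsilon)$, where $C$ is a polynomial matrix and $C(0)$ is block diagonal with respect to the levels. For $s\le T$, the $s$-th block of $C(0)$ is the matrix of $B_{\lambda_s}$ on a complement of its radical $U_s$ in $U_{s-1}$. That block is therefore invertible.

Let $R$ be an $n\times k_t$ matrix whose columns express a basis of $F$ in the basis $v_1,\dots,v_n$. For a set $I$ of indices put $w(I)=\sum_{i\in I}w_{\ell(i)}$. The Cauchy–Binet formula gives
$$\Delta_F(\lambda(\varepsilon))=\det(R^{\mathsf T}A(\varepsilon)R)=\sum_{|I|=|J|=k_t}\varepsilon^{w(I)+w(J)}\det R_I\,\det C_{I,J}(\varepsilon)\,\det R_J,$$
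where $R_I$ consists of the rows of $R$ indexed by $I$.

Among sets of size $k_t$, the unique minimizer of $w$ is $I_0=\{1,\dots,k_t\}$. We have $2w(I_0)=\omega_t$ and $\det C_{I_0,I_0}(0)=1$. So no power below $\varepsilon^{\omega_t}$ occurs, and the coefficient of that power is $(\det R_{I_0})^2$. Finally, $R_{I_0}$ is invertible exactly when $F\cap U_t=0$. This proves $(**)$.

*Linear independence.* Put $\Omega=\sum_t(1+k_t(n-k_t))\omega_t$. For $P\in\mathbb F_2[y]$, let $L_\Phi(P)$ be the coefficient of $\varepsilon^\Omega$ in $P(\lambda(\varepsilon))$, where $\lambda(\varepsilon)$ is the curve of $\Phi$. This is a linear functional.

Every member of $\mathcal F(U_t)$ is a complement of $U_t$, so $(**)$ gives $L_\Phi(P_\Phi)=1$.

Now let $\Phi'=(U'_0,\dots,U'_T)$ be another flag of the same type, and choose $t$ with $U'_t\ne U_t$. By $(*)$, some member of $\mathcal F(U'_t)$ intersects $U_t$ nontrivially. Applying $(**)$ to every factor of $P_{\Phi'}$ shows that $P_{\Phi'}(\lambda(\varepsilon))$ is divisible by $\varepsilon^{\Omega+1}$. Hence $L_\Phi(P_{\Phi'})=0$, and the polynomials $P_\Phi$ are linearly independent. QED

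The form of this bound cannot be improved. If the coordinates of $B$ are $m$ forms of rank two on disjoint pairs of variables, then $n=2m$ and there are at least $m!$ flags.

We can now analyze the procedure.

**Theorem 2** *On every quadratic map $G:\mathbb F_2^n\to\mathbb F_2^m$, Radical Descent runs in polynomial time and outputs a collision, except with probability at most $n^{5m}2^{m-n}$. If $n\ge6m\log n$, this probability is at most $2^{-n/8}$. Consequently, no quadratic hash family with shrinkage factor at least $6\log n$ is collision resistant.*

**Proof:** The running time was discussed above, and every output is a collision by (1). It remains to bound the probability of failure.

Fix a radical flag $U_0,\dots,U_T$, and write $D_t=D(U_t)$ and $z_t=\dim Z(U_t)$. Suppose that the procedure passes through exactly these subspaces and then fails. Then for $1\le t\le T$ the vector drawn in round $t$ lies in $D_{t-1}\cap U_t$, and the vector drawn in round $T+1$ is zero.

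Given that the procedure has reached $U_{t-1}$, its next vector is uniform in $D_{t-1}$. By (2), the probability of the whole event is at most
$$\frac1{|D_T|}\prod_{t=1}^T\frac{|D_{t-1}\cap U_t|}{|D_{t-1}|}\le\frac1{|D_T|}\prod_{t=1}^T\frac{2^{z_t-z_{t-1}}|D_t|}{|D_{t-1}|}=\frac{2^{z_T-z_0}}{|D_0|}\le2^{m-n}.$$
The last step uses $|D_0|\ge2^{n-z_0}$ and $z_T\le m$. Summing over all flags and applying Theorem 1 gives the first bound.

If $n\ge6m\log n$, then $n\ge16$, and so $m\le n/24$. Also $n^{5m}\le2^{5n/6}$. The failure probability is thus at most $2^{5n/6+n/24-n}=2^{-n/8}$. QED

The guarantee holds for each individual map, so no method of generating keys can avoid it.

## 4 The existence of quadratic hash families

We now turn to small shrinkage, where we expect the opposite answer. The identity $B(d,d)=0$ means that system (1) effectively has only $n-1$ unknowns. If $G$ is a sum of maps on $N$ disjoint blocks of variables, at least one unknown is lost in every block. With blocks of three bits at most $2N$ of the $3N$ unknowns remain. This suggests choosing the output length between $2N$ and $3N$.

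Let $\chi:\mathbb F_2^3\to\mathbb F_2^3$ be the map of Daemen (1995),
$$\chi(x)_i=x_i+x_{i+2}+x_{i+1}x_{i+2},$$
with indices modulo 3. Put $E(x)=(x,\chi(x))\in\mathbb F_2^6$.

Fix a rational constant $2<\alpha<3$. Take $N$ as the security parameter, large enough that $m=\lceil\alpha N\rceil<3N$. The key is a uniformly random matrix $M\in\mathbb F_2^{m\times6N}$, and the hash function is
$$G_M(x^1,\dots,x^N)=M\cdot\big(E(x^1),\dots,E(x^N)\big).$$
It is quadratic, and its shrinkage factor tends to $3/\alpha$.

Its security is governed by the set
$$S=\{(a,b)\in\mathbb F_2^3\times\mathbb F_2^3: a\cdot b=1\}\cup\{(0,0)\},$$
which has 29 elements. Call a nonzero vector of $S^N\cap\ker M$ a *restricted codeword*.

**Assumption $\mathrm A(\alpha)$** *Given a uniformly random $M\in\mathbb F_2^{\lceil\alpha N\rceil\times6N}$, every probabilistic polynomial-time algorithm finds a restricted codeword with only negligible probability.*

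**Theorem 3** *The family $G_M$ is collision resistant if and only if $\mathrm A(\alpha)$ holds.*

**Proof:** We show that the differences $E(x)+E(x+a)$ are exactly the elements of $S$. For $a=0$ the difference is zero. For $a\ne0$ it is $(a,b)$, where
$$b_i=(x_{i+1}a_{i+2}+x_{i+2}a_{i+1})+\chi(a)_i.$$
In $a\cdot b$ the terms containing $x$ cancel in pairs. What remains is
$$a\cdot b=\sum_ia_i+\sum_{i<j}a_ia_j+a_1a_2a_3=1+\prod_i(1+a_i)=1.$$
The linear part of the map $x\mapsto b$ has kernel $\{0,a\}$. So $b$ takes four values, and these are all the solutions of $a\cdot b=1$.

Since $E$ is injective, the difference of the encodings of two colliding inputs is a restricted codeword. Conversely, writing each block of a restricted codeword as a difference of two values of $E$ gives a collision. Both translations take polynomial time. QED

Theorem 3 restates security as a coding problem. We do not derive $\mathrm A(\alpha)$ from an established assumption, but we can analyze the standard polynomial-time method for such problems.

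That method is linearization. One chooses an affine subspace $L_i\subseteq\mathbb F_2^6$ for each block, computes the intersection of $\ker M$ with $L=L_1\times\dots\times L_N$, and searches it for a restricted codeword. For the intersection to have polynomial expected size, one needs $\dim L\le m+O(\log N)$. Fixing the input difference, as in Example 1, is a special case.

If $m<2N$ this method always succeeds, because $S$ contains the plane spanned by $(100,100)$ and $(010,110)$. The next theorem shows that $2N$ is its threshold. It also excludes collisions that involve only a few blocks.

**Theorem 4** *Let $M\in\mathbb F_2^{m\times6N}$ be uniformly random, with $m>2N$.*

1. *Every fixed product $L$ of affine subspaces with $\dim L\le m+s$ contains a restricted codeword with probability at most $(7/4)^s(7/8)^{m-2N}$.*
2. *With probability at least $1-2^{2N-m}$, every restricted codeword has more than $N/5$ nonzero blocks.*

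**Proof:** We first show that every affine subspace $H\subseteq\mathbb F_2^6$ of dimension $j$ satisfies
$$|H\cap S|\le4\,(7/4)^{j-2}.\tag{4}$$
For $j\le2$ this follows from $|H|=2^j$.

For $j\ge3$, put $Q(a,b)=a\cdot b$ and note that
$$\sum_{a,b}(-1)^{Q(a,b)+u\cdot a+v\cdot b}=8(-1)^{u\cdot v}.$$
The indicator of $H$ is $2^{j-6}$ times a signed sum of $2^{6-j}$ characters, in which the trivial character has sign $+1$. Hence
$$\sum_{z\in H}(-1)^{Q(z)}\ge2^{j-6}\cdot8\,\big(1-(2^{6-j}-1)\big)=2^{j-2}-8.$$
So $Q=1$ on at most $3\cdot2^{j-3}+4$ points of $H$. When $j=3$ the number of such points is even, as $Q$ has degree two, and so it is at most 6. Allowing for the zero vector, we get $|H\cap S|\le7,11,17,29$ for $j=3,4,5,6$ respectively. This proves (4).

Multiplying (4) over the blocks gives $|L\cap S^N|\le4^N(7/4)^{m+s-2N}$. Each nonzero vector lies in $\ker M$ with probability $2^{-m}$, and the first assertion follows by a union bound.

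For the second, $S^N$ has at most $2^N28^{N/5}\le2^{2N}$ vectors with at most $N/5$ nonzero blocks. The same union bound applies. QED

Thus polynomially many linearization attempts, with subspaces chosen independently of the key, succeed with probability $2^{-\Omega(N)}$. The theorem makes no claim about general algorithms.

## 5 Extensions: Locality and Multicollisions

### 5.1 Locality: Three Inputs per Output

Every collision-resistant family computable in logarithmic depth can be converted to one of locality four (Applebaum, Ishai, & Kushilevitz 2006). Locality two is impossible: at least half of the inputs of a shrinking map belong to a collision, and a second preimage can be found by solving 2-SAT instances. The remaining case coincides with the quadratic one, even though a function of three bits may have degree three.

**Proposition 1** *Finding collisions in shrinking quadratic maps and finding collisions in shrinking maps of locality three reduce to each other in deterministic polynomial time. Both reductions preserve $n-m$. Hence collision-resistant families of locality three exist if and only if quadratic ones do. In particular, they exist under $\mathrm A(\alpha)$.*

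**Proof:** From degree two to locality three - We use the locality construction of Applebaum, Ishai and Kushilevitz (2006). Given an output of the form $p+q$, introduce a new input $w$ and replace the output by the two outputs $p+w$ and $q+w$. This preserves $n-m$.

Suppose that $(x,w)\ne(x',w')$ collide in the new map. Adding the two new outputs shows that $x$ and $x'$ have the same image in the old map. Also $x\ne x'$, since $x=x'$ would force $w=w'$.

Use this operation to split off every monomial of every output. Each monomial $\mu$ gives an output $\mu+w$ of locality at most three, and the original output becomes a sum of variables. While such a sum has more than three terms, split off two of them. The resulting map has polynomial size and locality three.

From locality three to degree two - We maintain a map in which every output has the form $f(\ell_1,\ell_2,\ell_3)$, with affine functions $\ell_i$. Such an output is quadratic if $f$ has an even number of ones. It is also quadratic if the linear parts of the $\ell_i$ are dependent, since it is then a function of two affine functions.

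Suppose that some output satisfies neither condition. Then $f$ takes one of its values on at most three points of $\mathbb F_2^3$. These points lie in an affine plane, and $f$ is constant on the complementary plane. As $(\ell_1,\ell_2,\ell_3)$ is surjective, the preimage of the latter plane is an affine hyperplane of the domain.

Restrict the map to this hyperplane and delete the output, which is now constant. Both $n$ and $m$ drop by one, the other outputs keep their form, and every collision of the new map gives a collision of the old one. After at most $m$ such steps all remaining outputs are quadratic. If none remains, any two points of the domain collide. QED

### 5.2 Multicollisions

A weaker security notion only requires that it be hard to find many inputs with a common image (Berman *et al.* 2018). This relaxation does not help quadratic maps with large shrinkage.

**Proposition 2** *Let $G:\mathbb F_2^n\to\mathbb F_2^m$ be quadratic, let $s\ge1$, and suppose that $n\ge6m\log n+(s-1)(m+1)$. Then an affine subspace of dimension $s$ on which $G$ is constant can be found in expected polynomial time.*

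**Proof:** We construct affine subspaces $\mathbb F_2^n=H_0\supset H_1\supset\dots\supset H_s$ with $\dim H_j\ge n-j(m+1)$.

For $j\le s$ we have $\dim H_{j-1}\ge6m\log n$. By Theorem 2, repeated runs of Radical Descent on the restriction of $G$ to $H_{j-1}$ find a collision in expected polynomial time. Let $d_j$ be its difference. The set
$$\{x\in H_{j-1}:G(x+d_j)=G(x)\}$$
is a nonempty affine subspace of codimension at most $m$ in $H_{j-1}$, and it is invariant under adding $d_j$. Let $H_j$ be a hyperplane of this set whose direction space does not contain $d_j$.

The direction space of $H_j$ contains $d_{j+1},\dots,d_s$, so $d_1,\dots,d_s$ are independent. Take any $x\in H_s$. Then $x+\operatorname{span}(d_{j+1},\dots,d_s)$ lies in $H_j$, where adding $d_j$ does not change the value of $G$. Downward induction on $j$ shows that $G$ is constant on $x+\operatorname{span}(d_1,\dots,d_s)$. QED

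In particular, if $n/m=\omega(\log n)$, then any polynomial number of inputs with a common image can be found efficiently.

## 6 Discussion

The closest earlier work is that of Applebaum *et al.* (2017). They construct collision-resistant families of degree three with constant shrinkage factor. They also show that a random quadratic map is a universal one-way hash function if random quadratic systems are hard to solve, note that it is not collision resistant, and ask about other quadratic families. Theorem 2 answers their question for all shrinkage factors of at least $6\log n$. Collision finding in shallow circuits has also been studied as a total search problem by Liao, Sotiraki and Zampetakis (2026), who reduce constant depth to locality four. Proposition 1 identifies the problem obtained at locality three.

The attack of Example 1 is well known from work on multivariate hashing (Billet, Robshaw, & Peyrin 2007; Ding & Yang 2007). Linear-algebraic methods for underdetermined quadratic systems go back to Kipnis, Patarin and Goubin (1999), and need about $m^2$ variables. We know of no earlier polynomial-time collision algorithm for arbitrary quadratic maps with $m=n^{1/2+\delta}$, for any constant $\delta>0$. The existence of large subspaces on which low-degree polynomials are constant is studied by Cohen and Tal (2015). The point of Proposition 2 is that such a subspace can be found efficiently for a nearly linear number of quadratics.

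Removing low-rank combinations one at a time is the usual rank reduction of quadratic Fourier analysis (Green & Tao 2009). Our contribution is to let a random difference select the combination, and to bound the total loss by counting flags. The proof of Theorem 1 combines two older ideas. Counting by linearly independent polynomials follows the zero-pattern argument of Rónyai, Babai and Ganapathy (2001). Viewing a chain of forms, each defined on the kernel of the previous one, as the limit of a curve comes from the theory of complete collineations (see Thaddeus 1999). The weights in (3) let us realize every radical flag by a curve inside the given $m$-dimensional space.

The construction of Section 4 follows the design of syndrome-based hashing (Augot, Finiasz, & Sendrier 2005), in which each block is encoded and a random matrix is applied to the result. Linearization attacks on such functions are due to Saarinen (2007), and are related to information set decoding (Prange 1962). Khattar *et al.* (2025) formulate the attack with general affine subspaces as the extended Prange algorithm. They use the sets $\{a\cdot b=1\}$ to resist it in an optimization problem on Reed–Solomon codes. What we add is the use of the six-dimensional set, with zero adjoined, as the difference set of a quadratic encoding of three bits. This places the linearization threshold $2N$ below the input length $3N$.

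Two questions remain. The first is whether a quadratic collision-resistant family can be based on an established assumption. The second is whether the logarithm in Theorem 2 can be replaced by a constant, which would need more than a better count of all radical flags. In particular, we do not know whether a quadratic family that halves its input can be collision resistant.
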